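\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{Rmk}[thm]{Remark}

\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Bounding the Resurgence by Exchanging Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Bocci--Harbourne bounds on the
resurgence of a homogeneous ideal $I\subset k[{\bf P}^N]$, where $k$ is
algebraically closed of any characteristic. The upper bound has until now
been deduced from a theorem on the regularity of powers. We replace that
theorem by the fact that the transpositions $(1\,j)$ generate the symmetric
group. We also give short proofs of the two principal applications: the
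uniform containment theorems are optimal in each dimension and codimension,
and $I^{(3)}\subseteq I^2$ for generic points of ${\bf P}^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $0\ne I\subsetneq R=k[x_0,\ldots,x_N]$ be a homogeneous ideal, with $k$
algebraically closed. A form in a symbolic power $I^{(m)}$ can fail to lie
in an ordinary power $I^r$ merely because its degree is too small. Bocci and
Harbourne \cite{BH} showed that, for 0-dimensional subschemes, degrees also
give a sufficient condition for containment. The resulting pair of bounds
has become a standard tool in the containment problem.

The substance of their theorem is that $I^r$ and $I^{(r)}$ agree in degrees
$r\reg(I)$ and above. They obtain this from the inequality
$\reg(I^r)\le r\reg(I)$ of Geramita, Gimigliano and Pitteloud \cite{GGP},
proved independently by Chandler \cite{Ch}. Later proofs of the inequality
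use sheaf cohomology \cite{S} or the regularity of tensor products and Tor
modules \cite{Ca,EHU}. The argument closest to ours is Chandler's, which we
know in the form given by Conca and Herzog \cite[Theorem 2.5]{CH}. There one
cancels a linear form from an element of a product by taking a free
presentation of one factor and bounding the degrees of its syzygies. Powers
are then reached by induction on $r$.

We keep the idea of cancelling a linear form, but we cancel it directly, by
permuting the letters in a product of lifted monomials
(Lemma \ref{cancel}). This needs no induction on $r$, no syzygy module, no
cohomology, and no regularity other than that of $I$. Even $\reg(I)$ enters
only through the Hilbert function of $I$. The theorems below are those of
\cite{BH}; our contribution is in the proofs.

\subsection{Invariants and Bounds}

Write $M=(x_0,\ldots,x_N)$. The symbolic power $I^{(m)}$ consists of all
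$f$ such that $af\in I^m$ for some $a$ lying in no associated prime of $I$.
It is a homogeneous ideal, being an intersection of primary components
of $I^m$. Let $\alpha(I)$ be the least degree of a nonzero form in $I$, and put
$$\gamma(I)=\lim_{m\to\infty}\frac{\alpha(I^{(m)})}{m},\qquad
\rho(I)=\sup\{m/r : I^{(m)}\not\subseteq I^r\}.$$
These are the \emph{Waldschmidt constant} and the \emph{resurgence} of $I$.
If the minimal free resolution of $I$ has terms $F_i=\bigoplus_j R(-b_{ij})$,
$i\ge0$, then $\reg(I)=\max(b_{ij}-i)$.

Our main goal is \cite[Theorem 1.2.1]{BH}, which we state together with the
containment criteria behind it.

\begin{thm}\label{main}
Let $0\ne I\subsetneq R$ be a homogeneous ideal.
\begin{itemize}
\item[(a)] If $m/r<\alpha(I)/\gamma(I)$, then $I^{(mt)}\not\subseteq I^{rt}$
for all $t\gg0$. Hence $$\alpha(I)/\gamma(I)\le\rho(I).$$
\item[(b)] Suppose that $I$, which need not be radical or saturated, defines
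a 0-dimensional subscheme of ${\bf P}^N$. If $\alpha(I^{(m)})\ge r\reg(I)$,
and in particular if $m/r\ge\reg(I)/\gamma(I)$, then $I^{(m)}\subseteq I^r$.
Hence $$\rho(I)\le\reg(I)/\gamma(I).$$
\end{itemize}
\end{thm}

The proof is in Section \ref{proofs} and relies only on Section \ref{lemmas}.

\subsection{Applications}

The \emph{codimension} of $I$ is the largest height of an associated prime.
Hochster and Huneke \cite{HH}, extending \cite{ELS}, proved that an ideal of
$R$ of codimension $e$ satisfies $I^{(er)}\subseteq I^r$ for all $r\ge1$.
Thus $\rho(N,e)\le e$, where $\rho(N,e)$ is the supremum of $\rho(I)$ over
homogeneous ideals of codimension $e$. The first application,
\cite[Corollary 1.1.1]{BH}, says that this cannot be improved.

\begin{cor}\label{optimal}
If $1\le e\le N$, then $\rho(N,e)=e$.
\end{cor}

The second application, \cite[Theorem 4.1]{BH}, is the containment
$I^{(3)}\subseteq I^2$ for $n$ generic points of the plane. The original
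proof uses the known Hilbert functions of fat points when $n\le9$, and the
interpolation theorem for generic triple points when $n\ge10$. In
Theorem \ref{huneke} we use neither. One degree estimate, which we prove in
full, covers all $n\ge3$.

\section{Preliminaries}\label{prelims}

We first explain the idea and prove the lemmas for Theorem \ref{main}.
We then give one construction for each application.

\subsection{The Exchange Principle}

Modulo a suitable linear form, the ideal $I$ of a 0-dimensional subscheme
contains every monomial $u$ of degree $d=\reg(I)$. Lift each such $u$ to a
form $[u]\in I$. In a product $w[u_1]\cdots[u_r]$, a variable of $w$ can
change places with a variable inside any bracket, at the cost of a harmless
error. A single variable outside the brackets is therefore enough to
rearrange all the others, and so these products behave like monomials.

The exchange relations themselves are familiar. They lift the linear
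relations among the monomials of degree $d$, and they occur as neighbor
relations in the theory of border bases \cite{KK}. We have not seen them
used for the present purpose.

\subsection{Preliminary Lemmas}\label{lemmas}

The first two lemmas are standard. We include their proofs for completeness.

\begin{lem}\label{basic}
For any homogeneous ideal $0\ne I\subsetneq R$, the limit $\gamma(I)$ exists,
and $m\le m\gamma(I)\le\alpha(I^{(m)})\le m\alpha(I)$ for all $m\ge1$.
\end{lem}

\begin{proof}
Since $I^{(m)}I^{(m')}\subseteq I^{(m+m')}$, the sequence $\alpha(I^{(m)})$
is subadditive. By Fekete's lemma, $\alpha(I^{(m)})/m$ converges to its
infimum. This gives the middle inequality, and $I^m\subseteq I^{(m)}$ gives
the last. For the first, let $0\ne f\in I^{(m)}$. Then $af\in I^m$ for some
$a\notin\sqrt I$. Choose a zero $p\in k^{N+1}$ of $I$ with $a(p)\ne0$.
Then $f$ vanishes to order at least $m$ at $p$, so $\deg f\ge m$.
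\end{proof}

For the rest of this subsection, $I$ is the saturated ideal of a
0-dimensional subscheme, and coordinates are chosen so that $x_0$ vanishes at
none of its points. Thus $x_0$ is a nonzerodivisor on $R/I$; that is,
\begin{equation}\label{nzd}
I\cap(x_0)=x_0I.
\end{equation}

\begin{lem}\label{hilbert}
If $d=\reg(I)$, then $R_d\subseteq I+(x_0)$.
\end{lem}

\begin{proof}
As $R/I$ has positive depth, $F_i=0$ for $i\ge N$, so all $b_{ij}\le d+N-1$.
The ring $R/(I+(x_0))$ has finite length, so its Hilbert series
$\bigl(1-\sum(-1)^iT^{b_{ij}}\bigr)/(1-T)^N$ is a polynomial, necessarily of
degree at most $d-1$.
\end{proof}

We come to the main step.

\begin{lem}[Cancellation]\label{cancel}
Suppose $R_d\subseteq I+(x_0)$. If $f$ is a form of degree at least $rd$ and
$x_0f\in I^r$, then $f\in I^r$.
\end{lem}

\begin{proof}
The letters $u,v,w,\mu$ will denote monomials in $x_1,\ldots,x_N$. For each
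$u$ of degree $d$, choose $[u]\in I_d$ with $[u]\equiv u\pmod{x_0}$.
Put $t=\deg f+1>rd$.

A form $g\in I$ of degree at least $d$ is congruent to a linear combination
of products $w[u]$ modulo $x_0$, and hence modulo $x_0I$ by \eqref{nzd}.
If $\deg g>d$, this puts $g\in MI$. So $I$ is generated in degrees at most
$d$, and $(I^r)_t=R_{t-rd}(I_d)^r$. Applying the same congruence to each
factor from $I_d$, we see that $(I^r)_t$ is spanned modulo $x_0I^r$ by the
products
\begin{equation}\label{word}
w[u_1]\cdots[u_r],\qquad \deg w=t-rd\ge1.
\end{equation}

Spell out such a product as a word of $t$ letters, the first of which belongs
to $w$. For $v$ of degree $d-1$ and $i,j\ge1$, \eqref{nzd} gives
$$x_i[x_jv]\equiv x_j[x_iv]\pmod{x_0I}.$$
Hence exchanging the first letter with any other letter does not change
\eqref{word} modulo $x_0I^r$. These transpositions generate all permutations
of the $t$ positions. Therefore the class of \eqref{word} modulo $x_0I^r$
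depends only on the monomial $\mu=wu_1\cdots u_r$.

Choose one product $P_\mu$ for each $\mu$ of degree $t$. We can now write
$$x_0f=\sum_\mu c_\mu P_\mu+x_0h,\qquad c_\mu\in k,\quad h\in I^r.$$
Setting $x_0=0$ gives $\sum c_\mu\mu=0$. So every $c_\mu$ is zero, and
$f=h\in I^r$.
\end{proof}

\begin{cor}\label{agree}
Suppose $R_d\subseteq I+(x_0)$. Then every form $f\in I^{(r)}$ of degree at
least $rd$ lies in $I^r$.
\end{cor}

\begin{proof}
The homogeneous ideal $(I^r:f)$ contains $I^r$ and lies in no associated
prime of $I$, so it has no zeros in ${\bf P}^N$. Thus $x_0^jf\in I^r$ for
some $j$. Apply Lemma \ref{cancel} $j$ times.
\end{proof}

\subsection{A Construction for Optimality}

We use the star configurations of \cite[Section 2.4]{BH}. Only one-sided
estimates for $\alpha$ and $\gamma$ are needed. The estimate for $\alpha$
comes from the Lagrange interpolation of Chung and Yao \cite{CY}.

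\begin{lem}\label{star}
Let $1\le e\le N$ and $s>e$. There is a radical homogeneous ideal
$I\subset R$ of codimension $e$ with $\gamma(I)\le s/e$ and
$\alpha(I)\ge s-e+1$.
\end{lem}

\begin{proof}
Choose linear forms $L_1,\ldots,L_s$ in $x_0,\ldots,x_e$, any $e+1$ of which
are independent. Let $I$ be the intersection of the primes
$Q_E=(L_i:i\in E)$, where $E$ runs over the $e$-element subsets of
$\{1,\ldots,s\}$. The product $L_1\cdots L_s$ lies in every $Q_E^e$, hence in
$I^{(e)}$. So $\gamma(I)\le s/e$ by Lemma \ref{basic}.

The $Q_E$ define $\binom se$ points $p_E\in{\bf P}^e$. The form
$\prod_{i\notin E}L_i$ vanishes at all of them except $p_E$. Thus evaluation
at these points maps $k[x_0,\ldots,x_e]_{s-e}$ onto $k^{\binom se}$. The two
spaces have the same dimension, so the map is injective. Hence $I$ contains
no nonzero form in $x_0,\ldots,x_e$ of degree at most $s-e$. Finally, if an
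element of $I$ is expanded in $x_{e+1},\ldots,x_N$, its coefficients lie in
every $Q_E$. So $\alpha(I)>s-e$.
\end{proof}

\subsection{A Construction for Points in the Plane}

We say that a property holds for $n$ \emph{general} points of ${\bf P}^2$ if
it holds on a nonempty open subset of $({\bf A}^2)^n$ defined over the prime
field, where ${\bf A}^2=\{x_0\ne0\}$. It then holds for \emph{generic} points,
whose affine coordinates are algebraically independent over the prime field.

The next bound is known; see Xu \cite{X} in characteristic 0 and Harbourne
\cite{H} in general. We prove it by colliding the points, in the spirit of
\cite{R,H}, and we measure the limit by a monomial valuation, as in
\cite{DHKRS}. The divisibility step also appears in
\cite[Proposition 2.2]{M}, and the final choice of $a$ and $b$ is taken from
the proof of \cite[Theorem 4.2]{BH}.

\begin{lem}\label{collide}
Let $a,b,m,n$ be positive integers with $b\le n$. The ideal $I$ of $n$
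general points of ${\bf P}^2$ satisfies
$$\alpha(I^{(m)})\ge m\min(b/a,\,na/b).$$
In particular, $\alpha(I^{(m)})\ge m\sqrt{n-1}$.
\end{lem}

\begin{proof}
Let $x,y$ be affine coordinates; degrees always refer to these. Put
$z=y-x^a-x^b$, so that $k[x,y]=k[x,z]$. For $F\ne0$, let $\nu(F)$ be the least
value of $i+nl$ over the monomials $x^iz^l$ of $F$. Then $\nu$ is additive on
products. We claim that
\begin{equation}\label{val}
\nu(F)\le\max(b/a,\,na/b)\deg F.
\end{equation}
The polynomial $y-x^a=z+x^b$ has value $b$ and degree $a$, so it satisfies
\eqref{val}. By additivity we may assume that it does not divide $F$. Then
$F(x,x^a)$ is nonzero, of degree at most $a\deg F$. The substitution $y=x^a$
sends $x^iz^l$ to $\pm x^{i+bl}$, and $i+bl\ge(b/n)(i+nl)$. Hence
$(b/n)\nu(F)\le a\deg F$, which proves \eqref{val}.

Now take distinct $c_1,\ldots,c_n\in k$ and an indeterminate $\tau$. Suppose
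$0\ne F\in k(\tau)[x,y]$ has multiplicity at least $m$ at each point
$(x,z)=(\tau c_i,0)$. Scale $F$ so that its coefficients lie in $k[\tau]$ and
$F_0=F|_{\tau=0}$ is nonzero. For $l<m$, the coefficient of $z^l$ in $F$ is
divisible by $\prod_i(x-\tau c_i)^{m-l}$. This divisibility holds in
$k[\tau][x]$, since the divisor is monic. Setting $\tau=0$ gives
$\nu(F_0)\ge mn$, and so by \eqref{val}
$$\deg F\ge\deg F_0\ge m\min(b/a,\,na/b).$$

For any $n$ points, the polynomials of degree below this bound with
multiplicity at least $m$ at each point form the kernel of a matrix. Its
entries are polynomials over the prime field in the coordinates of the
points. We have found points over $k(\tau)$ for which the kernel is zero.
So some minor involving all the columns is a nonzero polynomial, and the
kernel is zero for general points.

For the last assertion, take $a=\lfloor\sqrt n\rfloor$, write
$n=a^2+2j+\epsilon$ with $0\le j\le a$ and $\epsilon\in\{0,1\}$, and take
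$b=a^2+j$. Then $(b/a)^2=n-\epsilon+(j/a)^2$ lies in $[n-1,n+1]$, and
consequently $(na/b)^2\ge n^2/(n+1)>n-1$.
\end{proof}

\section{Proofs}\label{proofs}

With Corollary \ref{agree} in hand, it remains to compare degrees, which we
do as in \cite{BH}.

\begin{proof}[Proof of Theorem \ref{main}]
(a) If $m\gamma(I)<r\alpha(I)$, then for $t\gg0$ we have
$\alpha(I^{(mt)})<rt\alpha(I)=\alpha(I^{rt})$, so
$I^{(mt)}\not\subseteq I^{rt}$. Thus $\rho(I)$ is at least every positive
rational number below $\alpha(I)/\gamma(I)$.

(b) Put $d=\reg(I)$. By Lemma \ref{basic}, $m/r\ge d/\gamma(I)$ implies
$\alpha(I^{(m)})\ge rd$, so assume the latter. Then
$rd\le m\alpha(I)\le md$. Hence $m\ge r$ and $I^{(m)}\subseteq I^{(r)}$.

If $I$ is saturated, then Lemma \ref{hilbert} and Corollary \ref{agree} apply
to every nonzero form in $I^{(m)}$, and so $I^{(m)}\subseteq I^r$.

If $I$ is not saturated, then $M$ is an associated prime of $I$. A form
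$f\in I^{(r)}$ therefore satisfies $af\in I^r$ for some $a$ with nonzero
constant term. Taking the component of degree $\deg f$ gives $f\in I^r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{optimal}]
By Theorem \ref{main}(a), the ideal of Lemma \ref{star} has
$\rho(I)\ge e(s-e+1)/s$. Letting $s$ grow gives $\rho(N,e)\ge e$, which
matches the upper bound of \cite{HH}.
\end{proof}

\renewcommand{\thethm}{\thesection.\arabic{thm}}
\setcounter{thm}{0}

\section{Further Consequences, an Example and Comments}\label{further}

We begin with the generic case of Huneke's question.

\begin{thm}\label{huneke}
For every $n\ge1$, the ideal $I$ of $n$ general points of ${\bf P}^2$
satisfies $I^{(3)}\subseteq I^2$.
\end{thm}

\begin{proof}
If $n\le2$, then $I$ is a complete intersection, so $I^{(3)}=I^3$. Let
$n\ge3$, and define $d$ by $\binom d2<n\le\binom{d+1}2$. General points impose
independent conditions on forms of degree $d-1$, as one sees by choosing them
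one at a time. So each form of degree $d$ agrees at the points with $x_0$
times a form of degree $d-1$; that is, $R_d\subseteq I+(x_0)$. By
Lemma \ref{collide},
$$\alpha(I^{(3)})^2\ge9(n-1)>8(n-1)+1\ge8\binom d2+1=(2d-1)^2.$$
Thus $\alpha(I^{(3)})\ge2d$. Since $I^{(3)}\subseteq I^{(2)}$,
Corollary \ref{agree} gives $I^{(3)}\subseteq I^2$.
\end{proof}

Nagata's conjecture has recently been proved, in \cite{O} over the complex
numbers and in \cite{I} in all characteristics (see also \cite{M}). For
$n\ge10$ it improves $\sqrt{n-1}$ to $\sqrt n$ in Lemma \ref{collide}.
Theorem \ref{huneke} does not need this much deeper result.

Next let $\omega(I)$ be the largest degree of a minimal generator of $I$.
In \cite[Corollary 2.3.9]{BH}, a regularity bound of Chardin is used to show
that $\omega(I)$ can asymptotically replace $\reg(I)$ in
Theorem \ref{main}(b). This too follows from Lemma \ref{cancel}. We use finite
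generation over the Rees algebra, an idea from \cite{CHT,K}.

\begin{prop}\label{asymptotic}
Let $I$ define a 0-dimensional subscheme, and let
$\lambda>\omega(I)/\gamma(I)$. Then only finitely many pairs $(m,r)$ with
$m/r\ge\lambda$ have $I^{(m)}\not\subseteq I^r$.
\end{prop}

\begin{proof}
Write $\omega=\omega(I)$. Since $\gamma(I)\le\alpha(I)\le\omega$, all these
pairs have $m>r$. If $I$ is not saturated, we saw that $I^{(r)}=I^r$. So
assume $I$ is saturated, choose $x_0$ as in Section \ref{lemmas}, and put
$d=\reg(I)$.

The ideal $\bigoplus_r(I^r\cap(x_0))T^r$ of the Noetherian ring
$\bigoplus_rI^rT^r$ has finitely many generators $x_0f_jT^{r_j}$, with each
$f_j$ a form. Let $c=\max_j(\deg f_j+r_jd)$. Suppose $f$ is a form of degree
at least $r\omega+c$ with $x_0f\in I^r$. Then $f$ is a sum of terms $ghf_j$,
where $g$ is a product of $r-r_j\ge0$ minimal generators of $I$ and $h$ is a
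form of degree
$$\deg f-\deg g-\deg f_j\ge c-\deg f_j\ge r_jd.$$
Since $x_0hf_j\in I^{r_j}$, Lemma \ref{cancel} gives $hf_j\in I^{r_j}$
(trivially so if $r_j=0$). Hence $f\in I^r$.

Thus Lemma \ref{cancel}, and with it Corollary \ref{agree}, holds with
$r\omega+c$ in place of $rd$. A pair with $m/r\ge\lambda$ and
$I^{(m)}\not\subseteq I^r$ must therefore satisfy
$\lambda r\gamma(I)\le m\gamma(I)<r\omega+c$. This bounds $r$, and then $m$.
\end{proof}

\begin{Ex}
The letter outside the brackets in \eqref{word} is needed. The ideal $I$ of
three noncollinear points of ${\bf P}^2$ has $d=\reg(I)=2$. The equation of
the triangle they span lies in $I^{(2)}$ and has degree $3=2d-1$, while
$\alpha(I^2)=4$. So $rd$ cannot be lowered to $rd-1$ in Lemma \ref{cancel} or
Corollary \ref{agree}.
\end{Ex}

\begin{Rmk}
For $n$ generic points of ${\bf P}^2$, it is also shown in
\cite[Theorem 4.2 and Remark 4.3]{BH} that $I^{(m)}\subseteq I^r$ whenever
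$m/r\ge3/2$. Our lemmas give this quickly for all $n\ne7,11$. The cases
$n=1,2,4$ are complete intersections. Otherwise, with $d$ as in the proof of
Theorem \ref{huneke}, it suffices to have $\gamma(I)\ge2d/3$. For $n=3,5,6$
this follows from $\gamma(I)\ge\sqrt{n-1}$. For $n\ge8$ we have $2d\le n$, so
we may take $a=3$ and $b=2d$ in Lemma \ref{collide}, and we then need only
$9n\ge4d^2$. This holds for $8\le n\le15$ with $n\ne11$. It holds for $n\ge16$
because then $d\ge6$ and $9n-4d^2\ge(d-3)(d-6)/2$. For $n=7$ and $n=11$ this
refinement is proved in \cite{BH} using Chardin's bound, and we do not
reprove it.
\end{Rmk}

\end{document}
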